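\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Seiberg--Witten Poisson vertex algebra in higher rank]
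{Generators of the Seiberg--Witten Poisson vertex algebra in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perturbative holomorphic-topological local operators of pure $\mc N=2$ gauge theory form a Poisson vertex algebra, the relative cohomology of $\g[z,w]/(w^2)$. It is known to be generated by single-trace classes for $\g=\fsl_2$, and for $\g=\fsl_N$ in the limit $N\to\infty$. We prove that single-trace generation fails for every $N\ge26$, and that the number of generators of the underlying differential algebra grows at least exponentially with $N$. The new classes are invariants of $\g[z]$ in the exterior algebra of its dual, whose number we bound from below using the Verlinde formula. For every simple $\g$, we also compute the whole cohomology in an infinite range of degrees in terms of a coset vertex superalgebra.
\end{abstract}

\maketitle

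\tableofcontents

\section{Introduction}\label{sec:1}

Let $\g$ be a simple Lie algebra of rank $r$. The invariants of $\g$ in the symmetric algebra of $\g^*$ are freely generated by $r$ even elements, and its invariants in the exterior algebra of $\g^*$ are freely generated by $r$ odd elements $Y_1,\dots,Y_r$. The first statement extends to the current algebra $\g[z]$: the invariants in the symmetric algebra of the restricted dual $\g[z]^\vee$ are freely generated by the derivatives of the basic invariants of $\g$ \cite{RT92}. Fishel, Grojnowski and Teleman \cite{FGT08} computed the higher cohomology with these coefficients as well. It is the relative cohomology of the Lie superalgebra $\g[z,s]$, where $s$ is an odd variable, and it is again a free algebra.

Replacing $s$ by an even variable $w$ of square zero amounts to replacing the symmetric algebra by the exterior one, and gives
\begin{equation}\label{eq:obs}
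\Obs(\g)=H^\bullet\bigl(\g[z,w]/(w^2),\g\bigr)
=H^\bullet\bigl(\g[z],\g;\Lambda(\g[z]^\vee)\bigr)\,.
\end{equation}
This is the space of perturbative local operators in the holomorphic-topological twist of pure $\mc N=2$ gauge theory, and it is a Poisson vertex algebra (PVA) \cite{OY20,Kh26a}. By a theorem of Niu \cite{Niu21}, the same space computes the self-extensions of the unit object in the derived version of the coherent Satake category of \cite{CW19}.

The structure of $\Obs(\fsl_2)$ was conjectured by Khan in \cite{Kh26a} and established by him in \cite{Kh26b}. In terms of the coordinates $b$ on $w\g[z]$ and $c$ on $\g[z]$, it is the PVA generated by a Virasoro element $\tr(b\,\partial c)$ and an odd primary element $\tr b^3$, with the relation that the first one has square zero. For $\g=\fsl_N$, the natural candidates for generators, put forward in \cite[\S1.3]{Kh26b}, are the \emph{single-trace classes}
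\begin{equation}\label{eq:XY}
X_l=\tr(b^{2l-1}\partial c)\,,\qquad Y_l=\tr b^{2l+1}\,,\qquad l\ge1\,.
\end{equation}
Khan showed that they generate freely in the limit $N\to\infty$. For finite $N\ge3$ he proved that $X_1^N=0\neq X_1^{N-1}$, and left the structure of the algebra open.

We show here that the classes \eqref{eq:XY} do not generate $\Obs(\fsl_N)$ in general. They fail to do so already on the subalgebra of classes which do not involve $c$, namely on the algebra of invariants
\begin{equation}\label{eq:I}
I(\g)=\Lambda(\g[z]^\vee)^{\g[z]}\,.
\end{equation}
It is bigraded by the exterior degree $B$ and the degree $d$ in $z$, and $B+d$ is called the \emph{spin}. It contains the differential subalgebra $T(\g)$ generated by $Y_1,\dots,Y_r$, and single-trace generation would imply that $T(\fsl_N)=I(\fsl_N)$ (see Lemma \ref{lem:pva}).

Our main tool is a deformation of the $\g[z]$-module $\Lambda(\g[z])$. We construct a filtered module $M$ whose associated graded is $\Lambda(\g[z])$. It is the tensor product of the Fock space of free fermions in the adjoint representation, placed at $z=\infty$, with spinor modules placed at $2m$ finite points. The coinvariants of $M$ are conformal blocks at level $h^\vee$, and their dimension cannot exceed that of the coinvariants of the associated graded module. The Verlinde formula then gives, for every $\g$ and every $m\ge1$ (see Theorem \ref{thm:lower}):
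\begin{equation}\label{eq:main}
\sum_{d\le mB}\dim I(\g)_{B,d}\ \ge\ D^{2m-2}\,,
\qquad
D=2^{r/2}\prod_{\alpha>0}2\cos\frac{\pi(\alpha|\rho)}{2h^\vee}\,.
\end{equation}
The sum is finite, and $\log D$ is of order $\dim\g$. On the other hand, $T(\g)$ has only $r$ generators, and in large rank it is too small to satisfy the same inequality.

Filtrations on spaces of coinvariants have a long history; see in particular Feigin and Loktev \cite{FL99}. The deformation used here is different from those of \cite{Kh26b}, which deform the ring $\C[z,w]/(w^2)$ and have cohomology of dimension at most two. The idea that a cohomology of size $e^{\mathrm{const}\cdot N^2}$ cannot consist of products of single traces is familiar from $\mc N=4$ Yang--Mills theory \cite{KMMR07}. In that context the additional classes are called fortuitous \cite{CL24}, and examples for all $N\geq 3$ are constructed in \cite{dMKL26}.

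We collect our results, which are Theorems \ref{thm:fail}, \ref{thm:number}, \ref{thm:sea} and Corollaries \ref{cor:pva}, \ref{cor:size}, in a single statement. Let
\[
\kappa=\frac{7\zeta(3)}{4\pi^2}=0.21313\ldots\,.
\]

\begin{theorem}\label{thm:1.1}
\begin{enumerate}[(a)]
\item For every $N\ge26$, the single-trace classes \eqref{eq:XY} do not generate the PVA $\Obs(\fsl_N)$.
\item We have $T(\g)\ne I(\g)$ for all but finitely many simple Lie algebras $\g$, including $\fsl_N$ with $N\ge26$ and $E_8$.
\item In spins at most $15N^2$, the dimension of $I(\fsl_N)$ is at least $\frac12e^{2\kappa N^2}$, while that of $T(\fsl_N)$ is $e^{O(N^{4/3})}$.
\item Every set of generators of the differential algebra $\Obs(\fsl_N)$ has at least $e^{(\kappa-o(1))N}$ elements, as $N\to\infty$.
\item Let $\g$ be any simple Lie algebra, $n=\dim\g$, and let $\mc C$ be the commutant of the affine currents in the vertex superalgebra of charged free fermions with values in $\g$. Suppose that, for some integer $m\ge0$,
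\[
\Delta:=d-(m-\tfrac12)B+\tfrac12nm^2\le m\,.
\]
Then the component of $\Obs(\g)$ of bidegree $(B,d)$ equals $I(\g)_{B,d}$, and it is isomorphic to the subspace of $\mc C$ of charge $B-mn$ and conformal weight $\Delta$.
\end{enumerate}
\end{theorem}

Part (a) answers the question of single-trace generation for $\fsl_N$ in the negative. Our estimates do not decide the individual cases $3\le N\le25$, and we do not know whether the differential algebra $\Obs(\fsl_N)$ is finitely generated for $N\ge3$.

We work over $\C$. We write $n=\dim\g$, denote by $h^\vee$ the dual Coxeter number and by $\rho$ the half-sum of the positive roots, and normalize the invariant form $(\cdot|\cdot)$ so that long roots have square length $2$.

\section{Basic definitions}\label{sec:2}

This section fixes the notation for $\Obs(\g)$, reduces the problem to a question about invariants, and states the facts on free fermions and conformal blocks that will be used.

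\subsection{The algebra $\Obs(\g)$}

For $y\in\g$ and $j\ge0$, let $b_j(y)\in\g[z]^\vee$ be the functional $xz^l\mapsto\delta_{jl}(x|y)$. The coadjoint action is
\begin{equation}\label{eq:coad}
(xz^s)\cdot b_j(y)=b_{j-s}([x,y])\,,\qquad b_j=0\ \text{ for }j<0\,.
\end{equation}
Let $c_j(y)$, $j\ge1$, be the analogous coordinates on $z\g[z]$. The cohomology \eqref{eq:obs} is computed by the Chevalley--Eilenberg complex
\[
\bigl(\Lambda((z\g[z])^\vee)\otimes\Lambda(\g[z]^\vee)\bigr)^{\g}\,.
\]
It is graded by the number $i$ of $c$'s, the number $B$ of $b$'s, and the sum $d$ of all the indices $j$. The differential raises $i$ by one and preserves $B$ and $d$. We write
\[
\Obs(\g)=\bigoplus_{i\ge0}H^i\,,\qquad H^i=\bigoplus_{B,d}H^i_{B,d}\,,
\]
so that $H^0=I(\g)$. The derivation $\partial$ is given by $\partial b_j=(j+1)b_{j+1}$ and $\partial c_j=(j+1)c_{j+1}$. We abbreviate $b=b_0$ and $\partial c=c_1$.

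The PVA structure is induced by the $\lambda$-bracket of the classical $bc$-system \cite[\S3]{Kh26a}: $\{b(x)_\lambda c(y)\}=\pm(x|y)$, while the brackets of $b$ with $b$ and of $c$ with $c$ vanish. The choice of sign will play no role. In particular,
\begin{equation}\label{eq:brdeg}
\{{H^i}_\lambda H^{i'}\}\subset H^{i+i'-1}[\lambda]\,.
\end{equation}

By \eqref{eq:coad}, the $\g$-invariant polynomials in $b_0$ belong to $I(\g)$. By the Hopf--Koszul--Samelson theorem, they form an exterior algebra on generators $Y_1,\dots,Y_r$ of degrees $e_j=2m_j+1$, where the $m_j$ are the exponents of $\g$. For $\g=\fsl_N$, we view $b$ as a traceless matrix with odd entries, and we can take $Y_j=\tr b^{2j+1}$, $1\le j\le N-1$.

\begin{definition}
We denote by $T(\g)$ the subalgebra of $I(\g)$ generated by the elements $\partial^lY_j$, where $1\le j\le r$ and $l\ge0$.
\end{definition}

\begin{lemma}\label{lem:pauli}
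If $\Lambda(\g[z]^\vee)_{B,d}\ne0$ and $d\le mB$, then $B\le(2m+1)n$ and $d\le m(2m+1)n$.
\end{lemma}

\begin{proof}
Write $B=un+t$ with $0\le t<n$. Each index $j$ occurs at most $n$ times in a nonzero monomial, so
\[
d\ge n\binom u2+tu=\frac{B(B-n)}{2n}+\frac{t(n-t)}{2n}\ge\frac{B(B-n)}{2n}\,.
\]
Together with $d\le mB$, this gives both inequalities.
\end{proof}

\subsection{Single-trace classes}

\begin{lemma}\label{lem:pva}
Let $\mc P$ be the PVA subalgebra of $\Obs(\fsl_N)$ generated by the classes \eqref{eq:XY}. Then $\mc P\cap H^0=T(\fsl_N)$.
\end{lemma}

\begin{proof}
Let $T=T(\fsl_N)$. It contains $Y_l$ for all $l\ge1$, and it is contained in $\mc P$. Put
\[
R=\bigl\{u\in H^1\,\big|\,\{u_\lambda T\}\subset T[\lambda]\bigr\}\,.
\]
By \eqref{eq:brdeg}, sesquilinearity and the Jacobi identity, $T\oplus R$ is closed under $\partial$ and the $\lambda$-bracket. By the Leibniz rule, the associative subalgebra that it generates is a PVA subalgebra, and the intersection of this subalgebra with $H^0$ is $T$. It thus suffices to check that $X_l\in R$.

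We have $\{{X_l}_\lambda b\}=\pm(\lambda+\partial)b^{2l-1}$ modulo scalar matrices. The trace of a product of an odd number of odd matrices is cyclically invariant, and $\tr b^{2j}=0$ for $j\ge1$. Hence
\begin{align*}
\{{X_l}_\lambda Y_j\}
&=\pm(2j+1)\tr\bigl(b^{2j}(\lambda+\partial)b^{2l-1}\bigr)\\
&=\pm(2j+1)\Bigl(\lambda+\frac{2l-1}{2j+2l-1}\,\partial\Bigr)Y_{j+l-1}\,.
\end{align*}
By sesquilinearity and the Leibniz rule, $\{{X_l}_\lambda T\}\subset T[\lambda]$.
\end{proof}

\subsection{Free fermions}\label{sec:ferm}

Let $\widehat\g$ be the affine Lie algebra, the central extension of $\g[t,t^{-1}]$. For a dominant weight $\lambda$ of level at most $\ell$, let $L_\ell(\lambda)$ be the irreducible integrable $\widehat\g$-module of level $\ell$ whose top component is the irreducible $\g$-module $V_\lambda$.

Consider the Clifford algebra with generators $\psi_a(x)$, linear in $x\in\g$, where $a\in\frac12+\Z$, and relations
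\[
\psi_a(x)\psi_{a'}(y)+\psi_{a'}(y)\psi_a(x)=\delta_{a,-a'}(x|y)\,.
\]
Its Fock module $F$ is generated by an even vector $\vac$ annihilated by the $\psi_a(x)$ with $a>0$. By \cite{KP81}, $\widehat\g$ acts on $F$ by even operators with level $h^\vee$, in such a way that
\begin{equation}\label{eq:cur}
[xt^s,\psi_a(y)]=\psi_{a+s}([x,y])\,,\qquad \g[t]\vac=0\,.
\end{equation}
The module $F$ is a direct sum of modules $L_{h^\vee}(\lambda)$. In particular,
\[
L:=U(\g[t^{-1}])\vac\simeq L_{h^\vee}(0)
\]
is a direct summand of $F$.

\subsection{Conformal blocks}\label{sec:blocks}

Put $t=z^{-1}$, so that $\g[z]$ is a subalgebra of $\widehat\g$. For $a\in\C$, let $V_\lambda(a)$ be the evaluation module over $\g[z]$ at the point $a$. Let $P$ be the weight lattice and $Q^\vee\subset P$ the lattice spanned by the long roots.

Take distinct points $a_1,\dots,a_k\in\C$ and dominant weights $\lambda_1,\dots,\lambda_k$ of level at most $\ell$. The coinvariants of $\g[z]$ in $L_\ell(0)\otimes\bigotimes_jV_{\lambda_j}(a_j)$ form the space of conformal blocks on $\mathbb P^1$ \cite[Corollary 2.5]{Bea96}. Its dimension is given by the Verlinde formula \cite{TUY89,Fal94,Tel95}:
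\begin{equation}\label{eq:verlinde}
\dim\Bigl(L_\ell(0)\otimes\bigotimes_{j=1}^kV_{\lambda_j}(a_j)\Bigr)_{\g[z]}
=\sum_\mu (S^{\ell}_{0\mu})^2\prod_{j=1}^k\chi_{\lambda_j}\Bigl(\exp\frac{2\pi\sqrt{-1}\,(\mu+\rho)}{\ell+h^\vee}\Bigr).
\end{equation}
Here $\mu$ runs over the dominant weights of level at most $\ell$, $\chi_\lambda$ is the character of $V_\lambda$, and
\[
S^\ell_{0\mu}=\bigl|P/(\ell+h^\vee)Q^\vee\bigr|^{-1/2}\prod_{\alpha>0}2\sin\frac{\pi(\alpha|\mu+\rho)}{\ell+h^\vee}\,.
\]
One has $\sum_\mu(S^\ell_{0\mu})^2=1$ (see \cite[\S13.8]{Kac90}). For $\ell=0$, this reads
\begin{equation}\label{eq:level0}
\prod_{\alpha>0}2\sin\frac{\pi(\alpha|\rho)}{h^\vee}=|P/h^\vee Q^\vee|^{1/2}\,.
\end{equation}
The weight $\rho$ has level $h^\vee-1$, and
\begin{equation}\label{eq:chirho}
\chi_\rho=\prod_{\alpha>0}\bigl(e^{\alpha/2}+e^{-\alpha/2}\bigr)\,.
\end{equation}

\begin{lemma}\label{lem:blocks}
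For distinct points $a_1,\dots,a_{2m}$, and $D$ as in \eqref{eq:main}, we have
\[
2^{mr}\dim\Bigl(L\otimes\bigotimes_{j=1}^{2m}V_\rho(a_j)\Bigr)_{\g[z]}\ge D^{2m-2}\,.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:verlinde} with $\ell=h^\vee$ and all $\lambda_j=\rho$. By \eqref{eq:chirho}, the values of $\chi_\rho$ that occur are real, so all terms are nonnegative. After multiplication by $2^{mr}$, the term with $\mu=0$ is $(S_{00}^{h^\vee})^2D^{2m}$. Since $|P/2h^\vee Q^\vee|=2^r|P/h^\vee Q^\vee|$, the double angle formula and \eqref{eq:level0} give $S^{h^\vee}_{00}D=1$.
\end{proof}

\section{A filtered module over the current algebra}\label{sec:3}

We now construct the module $M$ and prove the inequality \eqref{eq:main}. Fix $m\ge1$, and set
\[
k=2m\,,\qquad f=z^k-1\,.
\]
We denote by $\g[z]_{<m}$ the space of polynomials of degree less than $m$.

\subsection{The module $M$}\label{sec:M}

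On $K=\g((z^{-1}))$, consider the symmetric bilinear form
\[
\langle u,u'\rangle=\text{the coefficient of $z^{-1}$ in }\ \frac{(u|u')}{f}\,,
\]
where $1/f$ is expanded in powers of $z^{-1}$. Thus $\langle xz^i,yz^j\rangle$ equals $(x|y)$ if $i+j+1$ is a positive multiple of $k$, and is zero otherwise. The subspace
\[
W_K=z^{m-1}\g[[z^{-1}]]
\]
is isotropic.

Let $\sqrt f=z^m(1-z^{-k})^{1/2}\in\C((z^{-1}))$. We have $\langle xz^i\sqrt f,yz^j\sqrt f\rangle=\delta_{i+j,-1}(x|y)$, and $W_K=\sqrt f\,z^{-1}\g[[z^{-1}]]$. Letting $xz^j\sqrt f$ act as $\psi_{-j-1/2}(x)$, we identify the Fock module of Section \ref{sec:ferm} with
\[
F=\Cl(K)\otimes_{\Lambda(W_K)}\C\,.
\]
By \eqref{eq:cur} with $t=z^{-1}$, the action of $\g[z]$ on $F$ is compatible with its adjoint action on $K$.

The restriction of $\langle\cdot,\cdot\rangle$ to $\g[z]$ descends to a nondegenerate form on
\[
E=\g[z]/f\g[z]\simeq\bigoplus_{a^k=1}\g\,.
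\]
We equip $E$ with the \emph{negative} of this form. The space $E$ is the direct sum of two isotropic subspaces, namely the images of $\g[z]_{<m}$ and of $z^m\g[z]_{<m}$. Denote the second one by $W_E$, and consider the spinor module
\[
S=\Cl(E)\otimes_{\Lambda(W_E)}\C\,.
\]
The Lie algebra $\g[z]$ acts on $E$ by skewsymmetric operators, hence it acts on $S$ by even operators, through $\mathfrak{so}(E)\subset\Cl(E)$. This action factors through $\bigoplus_{a^k=1}\g$. The nonzero weights of the latter in $E$ are the roots of its $k$ summands, and the zero weight has multiplicity $2mr$. Comparing the character of $S$ with \eqref{eq:chirho}, we get, as in \cite{Kos97},
\begin{equation}\label{eq:spin}
S\simeq\Bigl(\bigotimes_{a^k=1}V_\rho(a)\Bigr)^{\oplus2^{mr}}\,.
\end{equation}

Let $U=K\oplus E$ be the orthogonal sum, whose form we denote by $\langle\cdot,\cdot\rangle_U$, and let $W=W_K\oplus W_E$. We define
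\[
M=F\otimes S=\Cl(U)\otimes_{\Lambda(W)}\C\,,
\]
where the first tensor product is that of superspaces. Write $\gamma(u)$ for the action of $u\in U$, and let $v\in M$ be the generating vector, so that $\gamma(W)v=0$. The diagonal action of $\g[z]$ on $M$ satisfies
\begin{equation}\label{eq:compat}
[X,\gamma(u)]=\gamma([X,u])\,,\qquad X\in\g[z]\,,\ u\in U\,.
\end{equation}

\subsection{The associated graded of $M$}

Let $\iota\colon\g[z]\to U$ be the diagonal map $u\mapsto(u,u\bmod f)$. It is a homomorphism of $\g[z]$-modules, and its image is isotropic, due to our choice of sign on $E$.

\begin{lemma}\label{lem:Phi}
The map
\[
\Phi\colon\Lambda(\g[z])\to M\,,\qquad
u_1\wedge\dots\wedge u_B\mapsto\gamma(\iota u_1)\cdots\gamma(\iota u_B)v\,,
\]
is a linear isomorphism, and it maps $\Lambda(\g[z]_{<m})$ onto $\vac\otimes S$.
\end{lemma}

\begin{proof}
Given $(u_K,u_E)\in U$, we look for $u\in\g[z]$ such that $(u_K,u_E)-\iota u\in W$. The condition $u_K-u\in W_K$ determines the coefficients of $u$ in degrees $\ge m$ and leaves the others free. The condition $u_E-(u\bmod f)\in W_E$ then determines the others uniquely. Hence $U=\iota(\g[z])\oplus W$ is a direct sum of two isotropic subspaces, and the first claim follows.

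For $u\in\g[z]_{<m}$ we have $u\in W_K$. So $\gamma(\iota u)$ acts on $\vac\otimes S$ as Clifford multiplication by $u\bmod f$ on $S$. Since these elements span an isotropic complement to $W_E$, we get the second claim.
\end{proof}

Define the \emph{weight} grading of $\Lambda(\g[z])$ by giving $xz^j$ the weight $j-m$. The component of bidegree $(B,d)$ then has weight $d-mB$. The weights are bounded from below, the weight spaces are finite-dimensional, and $\ad(xz^s)$ raises the weight by $s$.

\begin{proposition}\label{prop:gr}
Let $X=xz^s$, where $x\in\g$ and $s\ge0$. Then
\begin{equation}\label{eq:action}
X\,\Phi(\omega)=\Phi\bigl((\ad X)\omega+\omega\wedge\eta(X)\bigr)\,,\qquad\omega\in\Lambda(\g[z])\,,
\end{equation}
where $\eta(X)$ is a sum of elements of weight less than $s$.
\end{proposition}

\begin{proof}
Put $\eta(X)=\Phi^{-1}(Xv)$, which is even. Then \eqref{eq:action} follows from \eqref{eq:compat}, and we have to find the weights of $\eta(X)$.

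For $p\in W$, the operator $\Phi^{-1}\gamma(p)\Phi$ is the contraction with the functional $u\mapsto\langle p,\iota u\rangle_U$. Let $\epsilon_j=1$ for $j<m$ and $\epsilon_j=0$ for $j\ge m$. For $y\in\g$ and $j\ge0$, set
\[
p_j(y)=(yfz^{-j-1},0)-\epsilon_j\,\iota(yz^{k-j-1})\,,
\]
where the second term is absent if $j\ge m$. In that case $yfz^{-j-1}\in W_K$. For $j<m$, we have $p_j(y)=(-yz^{-j-1},-yz^{k-j-1}\bmod f)$. In both cases $p_j(y)\in W$. Since $\iota(\g[z])$ is isotropic,
\[
\langle p_j(y),\iota(y'z^l)\rangle_U=\delta_{jl}\,(y|y')\,.
\]
Thus, the elements $p_j(y)$ give the contractions with the coordinates $b_j(y)$.

For $p,p'\in W$, equation \eqref{eq:compat} implies
\[
\gamma(p')\gamma(p)Xv=-\gamma(p')\gamma([X,p])v=-\langle p',[X,p]\rangle_U\,v\,.
\]
Therefore $\eta(X)\in\Lambda^0(\g[z])\oplus\Lambda^2(\g[z])$, and the coordinates of its quadratic part are, up to sign,
\begin{equation}\label{eq:eta}
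\bigl\langle p_i(y'),[X,p_j(y)]\bigr\rangle_U
=(y'|[x,y])\Bigl((1-\epsilon_i-\epsilon_j)\,\delta_{i+j,\,s+k-1}-\delta_{i+j,\,s-1}\Bigr)\,.
\end{equation}
Indeed, apart from the factor $(y'|[x,y])$, the pairing of the first terms of $p_i$ and $p_j$ is the coefficient of $z^{-1}$ in $fz^{s-i-j-2}$. The mixed pairings are $-\epsilon_i\delta_{i+j,s+k-1}$ and $-\epsilon_j\delta_{i+j,s+k-1}$, and the pairing of the second terms vanishes.

By \eqref{eq:eta}, the quadratic part of $\eta(X)$ has weights $s-1$ and $s-1-k$. The constant part has weight $0$, which is less than $s$ when $s\ge1$. Finally, let $s=0$. If $i+j=k-1$, then $\epsilon_i+\epsilon_j=1$, so \eqref{eq:eta} vanishes. Hence $\g$ acts on $v$ by a character, which is zero because $\g=[\g,\g]$.
\end{proof}

\subsection{A lower bound for the number of invariants}

\begin{theorem}\label{thm:lower}
For every simple Lie algebra $\g$ and every $m\ge1$,
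\[
\sum_{d\le mB}\dim I(\g)_{B,d}\ge D^{2m-2}\,.
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(\g[z])$, and let $\Lambda[e]$ be its component of weight $e$. Put $M_{\le e}=\Phi\bigl(\bigoplus_{e'\le e}\Lambda[e']\bigr)$, and let $Q_{\le e}$ be the image of $M_{\le e}$ in $Q=M/\g[z]M$.

The map $\Phi$ induces a surjection $\Lambda[e]\to Q_{\le e}/Q_{\le e-1}$. For $\omega\in\Lambda[e-s]$, Proposition \ref{prop:gr} gives
\[
\Phi\bigl(\ad(xz^s)\omega\bigr)\in\g[z]M+M_{\le e-1}\,.
\]
Hence this surjection factors through the component of weight $e$ of $\Lambda/\g[z]\Lambda$. The bigraded dual of $\Lambda/\g[z]\Lambda$ is $I(\g)$. As $Q_{\le e}=0$ for $e\ll0$, we obtain
\begin{equation}\label{eq:major}
\dim Q_{\le0}\le\sum_{d\le mB}\dim I(\g)_{B,d}\,.
\end{equation}

The $\g[z]$-module $L\otimes S$ is a direct summand of $M$, so $(L\otimes S)_{\g[z]}$ is a subspace of $Q$. Since $L=U(\g[z])\vac$, this subspace is the image of $\vac\otimes S$. By Lemma \ref{lem:Phi}, $\vac\otimes S\subset M_{\le0}$, because the elements of $\g[z]_{<m}$ have negative weights. Thus
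\[
\dim Q_{\le0}\ge\dim(L\otimes S)_{\g[z]}\ge D^{2m-2}\,,
\]
by \eqref{eq:spin} and Lemma \ref{lem:blocks}. Combined with \eqref{eq:major}, this proves the theorem.
\end{proof}

\section{Generators of $\Obs(\g)$}\label{sec:4}

In this section, Theorem \ref{thm:lower} is compared with the number of monomials in a given set of generators. The lower bounds on $D$ that we need are proved in Appendix \ref{sec:app}.

\subsection{The size of $T(\g)$}

The algebra $T(\g)$ is spanned by the products of distinct elements $\partial^lY_j$, and $\partial^lY_j$ has bidegree $(e_j,l)$. Let $t_m$ be the number of formal monomials of this kind such that
\begin{equation}\label{eq:box}
B\le(2m+1)n\,,\qquad d\le m(2m+1)n\,.
\end{equation}
For $x\ge0$ and $\mu\ge0$, put
\[
G(x)=\int_x^\infty\log(1+e^{-y})\,dy=\sum_{a\ge1}\frac{(-1)^{a+1}e^{-ax}}{a^2}\,,
\qquad
\sigma(\mu)=\sum_{j=1}^rG(\mu e_j)\,,
\]
and
\[
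\tau(\g)=\inf_{\mu\ge0}\Bigl(\mu n+\sqrt{2n\,\sigma(\mu)}\Bigr)\,.
\]

\begin{lemma}\label{lem:upper}
\begin{enumerate}[(a)]
\item $\log t_m\le(2m+1)\,\tau(\g)+r\log2$ for all $m\ge1$.
\item $\tau(\g)\le\pi\sqrt{rn/6}$.
\item $\tau(\fsl_N)<1.826\,N^{4/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>0$ and $\mu\ge0$, we have
\[
t_m\le e^{(\mu+\beta m)(2m+1)n}\prod_{j=1}^r\prod_{l\ge0}\bigl(1+e^{-\mu e_j-\beta l}\bigr)\,.
\]
After taking logarithms, we bound each term with $l=0$ by $\log2$ and the sum over $l\ge1$ by an integral:
\[
\log t_m\le(\mu+\beta m)(2m+1)n+r\log2+\sigma(\mu)/\beta\,.
\]
For $\beta=\frac1m\sqrt{\sigma(\mu)/(2n)}$, the right-hand side equals
\[
(2m+1)\mu n+(2m+\tfrac12)\sqrt{2n\,\sigma(\mu)}+r\log2\,.
\]
This proves (a). For (b), take $\mu=0$ and use $G(0)=\pi^2/12$.

For $\g=\fsl_N$ we have $e_j=2j+1$. Since $G$ is positive and decreasing,
\[
\sigma(\mu)\le\frac1{2\mu}\int_0^\infty G(x)\,dx=\frac{3\zeta(3)}{8\mu}\,.
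\]
The choice $\mu=\bigl(3\zeta(3)/(16n)\bigr)^{1/3}$ gives $\tau(\fsl_N)\le3\bigl(3\zeta(3)/16\bigr)^{1/3}n^{2/3}$. The constant here is less than $1.826$, and $n<N^2$.
\end{proof}

\subsection{Failure of single-trace generation}

\begin{theorem}\label{thm:fail}
If $\log D>\tau(\g)$, then $T(\g)\ne I(\g)$. This is the case for $\g=\fsl_N$ with $N\ge26$, for $\g$ of type $E_8$, and for every $\g$ with Coxeter number greater than $1400$.
\end{theorem}

\begin{proof}
Suppose that $T(\g)=I(\g)$. By Theorem \ref{thm:lower} and Lemma \ref{lem:pauli}, $D^{2m-2}\le t_m$ for all $m$. Letting $m\to\infty$ in Lemma \ref{lem:upper}(a), we get $\log D\le\tau(\g)$. This proves the first claim.

For $\g=\fsl_N$, Lemmas \ref{lem:upper}(c) and \ref{lem:DA} give
\[
\log D-\tau(\g)>N^{4/3}\bigl(\kappa N^{2/3}-1.826\bigr)-\tfrac12\log2\,.
\]
For $N=26$ we have $N^{4/3}>77$ and $\kappa N^{2/3}>1.87$. Hence the right-hand side is positive for $N=26$, and it increases from then on.

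For arbitrary $\g$, Lemmas \ref{lem:upper}(b) and \ref{lem:Dall} show that $\log D>\tau(\g)$ as soon as $n/r>288^2/(6\pi^2)=1400.6\ldots$. It remains to recall that $n/r-1$ is the Coxeter number.

For $E_8$, we have $n=248$, $h^\vee=30$, and the exponents are $1$, $7$, $11$, $13$, $17$, $19$, $23$, $29$. The number of positive roots of height $a$ is the number of exponents that are at least $a$. Therefore
\[
\log D=4\log2+\sum_{j=1}^8\sum_{a=1}^{m_j}\log\Bigl(2\cos\frac{\pi a}{60}\Bigr)=51.68\ldots\,.
\]
On the other hand, $G(x)\le e^{-x}$ gives $\sigma(0.07)<1.72$, so that
\[
\tau(\g)<0.07\cdot248+\sqrt{496\cdot1.72}<47\,.\qedhere
\]
\end{proof}

Only finitely many simple Lie algebras have Coxeter number at most $1400$, so this proves Theorem \ref{thm:1.1}(b). Together with Lemma \ref{lem:pva}, it also gives the following.

\begin{corollary}\label{cor:pva}
For $N\ge26$, the classes \eqref{eq:XY} do not generate the PVA $\Obs(\fsl_N)$.
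\end{corollary}

\begin{corollary}\label{cor:size}
In spins at most $15N^2$, the algebra $I(\fsl_N)$ has dimension at least $\frac12e^{2\kappa N^2}$, and the algebra $T(\fsl_N)$ has dimension $e^{O(N^{4/3})}$.
\end{corollary}

\begin{proof}
For $m=2$, the conditions \eqref{eq:box} imply $B+d\le15n$. So the first dimension is at least $D^2$, by Theorem \ref{thm:lower} and Lemma \ref{lem:pauli}, and we apply Lemma \ref{lem:DA}. The second dimension is at most $t_{10}$, since $21n\ge15N^2$, and we apply Lemma \ref{lem:upper}.
\end{proof}

\subsection{The number of generators}

The next lemma is a special case of the large $N$ result of \cite{Kh26b}. We include a proof because we need an explicit range.

\begin{lemma}\label{lem:stable}
If $B<N$, then $I(\fsl_N)_{B,d}=T(\fsl_N)_{B,d}$ for all $d$.
\end{lemma}

\begin{proof}
Let $b(z)=\sum_jb_jz^j$, where the $b_j$ are now generic $N\times N$ matrices with odd entries. Invariants for $\fsl_N$ pull back along the projection $\fgl_N\to\fsl_N$. So it suffices to show that every $\fgl_N[z]$-invariant $u$ of degree $B<N$ is a polynomial in the coefficients of the series $\tr b(z)^l$, $l\ge1$.

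Introduce generic even matrices $\xi_s$, $s\ge1$, put $\xi(z)=\sum_s\xi_sz^s$, and let $\delta$ be the even derivation with $\delta b(z)=[\xi(z),b(z)]$. Then $u$ is $GL_N$-invariant and $\delta u=0$. The latter is an identity of degree $B+1\le N$ in the matrix entries. In degrees at most $N$, the $GL_N$-invariants coincide with the free supercommutative algebra on the traces of cyclic words, where cyclic permutations carry the usual signs. This follows from the isomorphism $\C[S_l]\simeq\operatorname{End}_{GL_N}((\C^N)^{\otimes l})$ for $l\le N$; see \cite{Pro76}. We may therefore compute with formal traces.

Let $\mc W$ be the span of the traces of nonempty words in the $b_j$, and $\mc W'$ the span of those which contain, in addition, exactly one letter $\xi_s$. Then $\delta\mc W\subset\mc W'$. Let $\mc W_0$ be the kernel of $\delta$ on $\mc W$, and let $\{u_a\}$ be a homogeneous basis of a graded complement. We have $\delta u=\sum_a(\delta u_a)\,\partial u/\partial u_a$, and the $\delta u_a$ are linearly independent in $\mc W'$. Hence all $\partial u/\partial u_a$ vanish, and $u$ is a polynomial in elements of $\mc W_0$.

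An element of $\mc W$ of length $l$ can be written as $\theta\bigl(\tr b(z_1)\cdots b(z_l)\bigr)$. Here $\theta$ is a linear functional on $\C[z_1,\dots,z_l]$, which vanishes on almost all monomials and is multiplied by $(-1)^{l-1}$ under the cyclic shift of the variables. The image of this element under $\delta$ is
\[
l\,\theta\Bigl(\tr\bigl(\xi(z_1)-\xi(z_l)\bigr)b(z_1)\cdots b(z_l)\Bigr)\,.
\]
If it vanishes, then the terms containing $\xi_1$ show that $\theta$ annihilates the ideal $(z_1-z_l)$. By cyclic symmetry, $\theta$ factors through the restriction to $z_1=\dots=z_l$. Thus $\mc W_0$ is spanned by coefficients of the series $\tr b(z)^l$, as required.
\end{proof}

\begin{theorem}\label{thm:number}
Let $\nu_N\in\Z_{\ge1}\cup\{\infty\}$ be the minimal number of generators of the differential algebra $\Obs(\fsl_N)$. Then
\[
\liminf_{N\to\infty}\frac{\log\nu_N}N\ge\kappa\,.
\]
\end{theorem}

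\begin{proof}
We need only consider those $N$ for which $\nu_N$ is finite. The differential algebra $I=I(\fsl_N)$ is the quotient of $\Obs(\fsl_N)$ by $\bigoplus_{i>0}H^i$. Hence $\dim I_+/(I_+^2+\partial I_+)\le\nu_N$, where $I_+$ is the part of positive spin. It follows that $I$ is generated by at most $\nu_N$ bihomogeneous elements. By Lemma \ref{lem:stable}, it is then generated by $Y_1,\dots,Y_{N-1}$ and at most $\nu_N$ further bihomogeneous elements, each having $B\ge N$.

Fix $m\ge2$, and consider a monomial in the derivatives of these generators whose bidegree satisfies \eqref{eq:box}. There are at most $t_m$ possibilities for the product of its factors $\partial^lY_j$. It has fewer than $(2m+1)N$ other factors, and each of them is a derivative of order at most $m(2m+1)n$. By Theorem \ref{thm:lower} and Lemma \ref{lem:pauli},
\[
D^{2m-2}\le t_m\Bigl(1+\nu_N\bigl(m(2m+1)n+1\bigr)\Bigr)^{(2m+1)N}\,.
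\]
For fixed $m$, we have $\log t_m=O(N^{4/3})$ by Lemma \ref{lem:upper}, and $\log D\ge\kappa N^2-\frac12\log2$ by Lemma \ref{lem:DA}. Therefore
\[
\liminf_{N\to\infty}\frac{\log\nu_N}N\ge\frac{2m-2}{2m+1}\,\kappa\,.
\]
Now let $m\to\infty$.
\end{proof}

\section{The cohomology near a Fermi sea}\label{sec:5}

Here $\g$ is an arbitrary simple Lie algebra. We compute $\Obs(\g)$ in the bidegrees close to that of the ``Fermi sea,'' the product of all coordinates $b_j$ with $j<m$. The passage from a polynomial space to a semi-infinite one follows Feigin and Stoyanovsky \cite{FS93}.

Let $\mc F\simeq F\otimes F$ be the vertex superalgebra of charged free fermions with values in $\g$. Their modes $\psi^\pm_a(x)$, $a\in\frac12+\Z$, anticommute, except that
\[
\psi^+_a(x)\psi^-_{a'}(y)+\psi^-_{a'}(y)\psi^+_a(x)=\delta_{a,-a'}(x|y)\,,
\]
and those with $a>0$ annihilate $\vac$. The mode $\psi_a^\pm(x)$ has charge $\pm1$ and conformal weight $-a$. The affine algebra acts on $\mc F$ with level $2h^\vee$, and \eqref{eq:cur} holds for both $\psi^+$ and $\psi^-$. In contrast with Section \ref{sec:3}, we now identify $t$ with $z$.

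The commutant of the affine currents is
\[
\mc C=\mc F^{\g[z]}=\bigoplus_{q,\Delta}\mc C_{q,\Delta}\,,
\]
where $q$ is the charge and $\Delta$ is the conformal weight. It is a vertex superalgebra of central charge $n/3$. For $\g=\fsl_N$, it is the chiral algebra of the ``strange metal'' model studied in \cite{GHKSS12,IKS14}.

\begin{theorem}\label{thm:sea}
Let $B,d,m$ be nonnegative integers such that $\Delta=d-(m-\frac12)B+\frac12nm^2$ is at most $m$. Then
\[
H^0_{B,d}\simeq\mc C_{B-mn,\Delta}\,,\qquad H^i_{B,d}=0\quad\text{for }i>0\,.
\]
\end{theorem}

\begin{proof}
Let $v_m\in\mc F$ be obtained by applying to $\vac$ all the operators $\psi^-_{-a}(y)$, where $0<a<m$ and $y$ runs over a basis of $\g$. This vector has charge $-mn$ and conformal weight $nm^2/2$. It is annihilated by $\psi^+_a(y)$ for $a>m$. It is also annihilated by $\g[z]$. Indeed, $\g$ acts on it by a character, while $xz^s$ with $s\ge1$ replaces a factor either by a mode that is already filled or by an annihilation operator.

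Define
\[
\Theta\colon\Lambda(\g[z]^\vee)\to\mc F\,,\qquad
b_{j_1}(y_1)\cdots b_{j_B}(y_B)\mapsto
\psi^+_{m-\frac12-j_1}(y_1)\cdots\psi^+_{m-\frac12-j_B}(y_B)\,v_m\,.
\]
By \eqref{eq:coad}, \eqref{eq:cur} and the properties of $v_m$, this is a homomorphism of $\g[z]$-modules. It sends the monomial basis bijectively, up to sign, to the set of those monomials of $\mc F$ that contain no $\psi^-_{-a}$ with $a>m$; here we use an orthonormal basis of $\g$. In particular, $\Theta$ is injective, and its image contains all vectors of conformal weight at most $m$. It takes bidegree $(B,d)$ to charge $B-mn$ and conformal weight $d-(m-\frac12)B+\frac12nm^2$.

Grade the complex $\bigl(\Lambda((z\g[z])^\vee)\otimes\mc F\bigr)^\g$ by charge and conformal weight, giving $c_j$ charge $0$ and weight $j$. Its component of weight $\Delta\le m$ involves only vectors of $\mc F$ of weight at most $m$. Hence $\Theta$ identifies $H^i_{B,d}$ with the component of $H^i(\g[z],\g;\mc F)$ of charge $B-mn$ and weight $\Delta$. For $i=0$, this is $\mc C_{B-mn,\Delta}$.

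It remains to see that $H^i(\g[z],\g;\mc F)=0$ for $i>0$; this is a case of the vanishing theorem of \cite{Tel95}, and we recall the argument. The module $\mc F$ is a direct sum of modules $L_{2h^\vee}(\lambda)$. Let $\widehat\lambda$ be the affine highest weight of such a module. By the Garland--Lepowsky theorem \cite{GL76}, the highest weights of the $\g$-module $H^i(z\g[z];L_{2h^\vee}(\lambda))$ are the finite parts of $\pi(\widehat\lambda+\widehat\rho)-\widehat\rho$, for certain elements $\pi$ of length $i$ in the affine Weyl group. If one of these finite parts is zero, then both $\widehat\lambda+\widehat\rho$ and its image under $\pi$ are regular dominant. This forces $\pi=1$ and $i=0$.
\end{proof}

\begin{example}
Let $\g=\fsl_2$. By \cite[Corollary 1.2]{Kh26b}, $H^0_{B,d}$ vanishes unless $B=3a$, and $\dim H^0_{3a,d}$ is the number of partitions of $d-3\binom a2$ into at most $a$ parts. Put $a=m+s$ and let $m\to\infty$. Theorem \ref{thm:sea} then says that $\dim\mc C_{3s,\Delta}$ is the number of partitions of $\Delta-3s^2/2$. This is the character of the lattice vertex superalgebra of $\sqrt3\,\Z$, which has central charge $1=n/3$.
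\end{example}

\appendix
\section{Lower bounds for $D$}\label{sec:app}

We give two elementary estimates of the number $D$ from \eqref{eq:main}. The first is specific to $\fsl_N$. The second is weaker, but holds in all types.

\begin{lemma}\label{lem:DA}
For $\g=\fsl_N$, we have $\log D\ge\kappa N^2-\frac12\log2$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\log(2\cos\frac{\pi x}2)$ and $\Psi(y)=\int_0^y\varphi(x)\,dx$. There are $N-j$ positive roots of height $j$, so
\[
\log D=\sum_{l=1}^{N-1}\Bigl(\tfrac12\varphi(0)+\sum_{j=1}^l\varphi(j/N)\Bigr)\,.
\]
The value of a concave function at the midpoint of an interval is at least its mean over the interval. The function $\varphi$ is even and concave on $(-1,1)$, so the $l$-th summand is at least $N\Psi\bigl((l+\frac12)/N\bigr)$. The function $\Psi$ is concave on $[0,1]$, so
\[
\log D\ge N^2\int_0^1\Psi(y)\,dy-N\Psi\Bigl(\frac1{2N}\Bigr)
\ge N^2\int_0^1(1-x)\varphi(x)\,dx-\tfrac12\log2\,.
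\]
From the Fourier series $\varphi(x)=\sum_{a\ge1}(-1)^{a+1}\cos(\pi ax)/a$, the last integral equals
\[
\frac2{\pi^2}\sum_{a\text{ odd}}\frac1{a^3}=\frac{7\zeta(3)}{4\pi^2}=\kappa\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Dall}
For every simple Lie algebra $\g$, we have $\log D\ge\pi^2n/288$.
\end{lemma}

\begin{proof}
For $\alpha>0$, let $x_\alpha=(\alpha|\rho)/h^\vee\in(0,1)$. There are $(n-r)/2$ positive roots. We have $\sum_{\alpha>0}(\alpha|\rho)=2(\rho|\rho)$ and $\sum_{\alpha>0}(\alpha|\rho)^2=h^\vee(\rho|\rho)$, and the Freudenthal--de Vries formula states that $(\rho|\rho)=h^\vee n/12$. Hence $\sum x_\alpha=n/6$ and $\sum x_\alpha^2=n/12$, so that
\[
\sum_{\alpha>0}\bigl(x_\alpha-\tfrac13\bigr)=\frac r6\,,\qquad
\sum_{\alpha>0}\bigl(x_\alpha-\tfrac13\bigr)^2=\frac n{36}-\frac r{18}\,.
\]
The function $\phi(x)=\log(2\sin\frac{\pi x}2)$ satisfies $\phi(\frac13)=0$, $\phi'(\frac13)=\pi\sqrt3/2$, and $\phi''\le-\pi^2/4$ on $(0,1)$. By Taylor's formula,
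\[
\sum_{\alpha>0}\phi(x_\alpha)
\le\Bigl(\frac{\pi\sqrt3}{12}+\frac{\pi^2}{144}\Bigr)r-\frac{\pi^2n}{288}
\le r\log2-\frac{\pi^2n}{288}\,.
\]
Since $h^\vee\ge2$, equation \eqref{eq:level0} gives $\prod_{\alpha>0}2\sin(\pi x_\alpha)\ge2^{r/2}$. By the double angle formula,
\[
\log D=\frac r2\log2+\sum_{\alpha>0}\log\bigl(2\sin(\pi x_\alpha)\bigr)-\sum_{\alpha>0}\phi(x_\alpha)\ge\frac{\pi^2n}{288}\,.\qedhere
\]
\end{proof}

\end{document}
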